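# One short proof of the Nguyen–Spirn uniqueness theorems for rough potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Spirn proved, by three separate arguments, that boundary measurements determine a potential in each of three low-regularity classes in dimension $d\ge3$. We prove all three theorems by one short argument, valid for every infinitesimally form-bounded potential. The tools are Plancherel's theorem, the singular value decomposition, the Cauchy–Schwarz inequality and polar coordinates. We use a dimension count due to Chen, Jiang, Liu and Tao, and replace the analysis around it by one explicit inequality and a bound on the measure of a ball.

## 1. Introduction

Throughout, $d\ge3$ and $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain. Functions may be complex valued. We write $e_\xi(x)=e^{ix\cdot\xi}$ and $\hat q(\xi)=\langle q,e_{-\xi}\rangle$.

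### 1.1 Statements

Let $\Lambda_q$ be the Dirichlet-to-Neumann map of $-\Delta+q$.

**Theorem A** (Nguyen–Spirn [NS, Theorems 1–3]). *Let $\Omega$ be smooth. Then $\Lambda_{q_1}=\Lambda_{q_2}$ implies $q_1=q_2$ for potentials $\operatorname{div}G+V$ in each of the following classes.*

1. *$V\in L^d$, and $G\in L^\infty$ is continuous near and up to $\partial\Omega$, is sufficiently close in $L^\infty$ to a continuous field, and satisfies $\widehat{1_\Omega G}\in L^p$ for some $1<p<2$.*
2. *$G=0$ and $V\in L^{d/2}$.*
3. *$d=3$, $V\in L^{3/2}$, and $G\in W^{t,3/(t+1)}$ for some $t>1/2$.*

We use only one property of these classes. Put
$$\|u\|_\lambda^2=\int_\Omega|\nabla u|^2+\lambda^2|u|^2.$$
Call a distribution $q$ on $\mathbb R^d$, supported in $\overline\Omega$, **admissible** if for every $\varepsilon>0$ there is $\lambda\ge1$ such that
$$|\langle q,uv\rangle|\le\varepsilon\|u\|_\lambda\|v\|_\lambda\qquad\text{for all }u,v\in C^\infty(\mathbb R^d).\tag{1}$$
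Then $\langle q,uv\rangle$ extends to a bounded symmetric bilinear form $q(u,v)$ on $H^1(\Omega)$, and $q(\phi u,v)=q(u,\phi v)$ for smooth $\phi$. Set
$$\mathcal B_q(u,v)=\int_\Omega\nabla u\cdot\nabla v+q(u,v).$$

A **$q$-solution** is a function $u\in H^1(\Omega)$ such that $\mathcal B_q(u,\cdot)$ vanishes on $H^1_0(\Omega)$. This functional then depends only on boundary values, and is the weak normal derivative of $u$. The **Cauchy data** of $q$ are the pairs $(u|_{\partial\Omega},\mathcal B_q(u,\cdot))$, where $u$ ranges over the $q$-solutions. They form the graph of $\Lambda_q$ when $0$ is not a Dirichlet eigenvalue.

**Theorem B.** *Two admissible potentials with the same Cauchy data are equal.*

Section 2 proves Theorem B. Section 3 deduces Theorem A, without the smallness and Fourier conditions in class 1. Section 4 deduces the three corollaries of [NS] on conductivities.

### 1.2 Earlier proofs

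The proofs below all use the exponentially growing solutions of Sylvester and Uhlmann [SU]. The traditional difficulty is to show that multiplication by $q$ is a small perturbation of the conjugated Laplacian. Each class has needed its own estimate.

- **Class 1.** The model is the work of Haberman and Tataru [HT]. They introduced norms weighted by the symbol, proved localization and multiplication estimates in these norms, and averaged over the complex frequency. The proof in [NS] uses negative-order estimates for the Green operator and $L^p$ averages of its symbol. For conductivities, Caro and Rogers [CR] removed the smallness condition with a Carleman estimate.
- **Class 2.** This result is due to Lavine and Nachman; see [DKS]. The proof in [NS] rests on the uniform Sobolev inequality of Kenig, Ruiz and Sogge [KRS]. The proof in [DKS] rests on an $L^p$ Carleman estimate of the same kind.
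- **Class 3.** This was the new result of [NS]. Its proof splits the Green operator into three parts, averages each bound, and removes a logarithmic loss by selecting scales. Haberman [H] then reached $W^{1,d}$ conductivities for $d=3,4$, using the Stein–Tomas theorem and Littlewood–Paley theory.

Chen, Jiang, Liu and Tao [CJLT1] recently treated $W^{1,d}$ conductivities for all $d\ge4$, working with potentials in $\operatorname{div}L^d+L^{d/2}$. They observed that the perturbation need not be small: at frequency $\tau$ one can afford to discard $o(\tau^{d-2})$ directions. Their proof uses a uniform low-frequency row estimate, averaged trace-norm estimates, and a separate recovery of $\hat q$ by testing against rotation operators. The method has since reached $d=3$ and conductivities rougher than any considered here [L, CJLT2].

### 1.3 What is new

The contribution is the simplified proof. The symbol weight and the use of averaging come from [HT], and averaging over all rotations comes from [NS, H]. The idea of discarding the large singular directions, and balancing their number against a Hilbert–Schmidt norm, comes from [CJLT1]. Infinitesimally bounded potentials were proposed as a setting in the preprint arXiv:1608.07104, which we do not use.

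There are two simplifications.

1. **One explicit inequality.** Projecting the plane waves themselves bounds a spherical mean of $|\hat q_1-\hat q_2|$ directly by three double integrals (Proposition 2). No trace norms or separate Fourier recovery are needed. The auxiliary projections disappear before we average, so their measurability is not an issue.
2. **One averaging step.** The three integrals have the same form. A single use of polar coordinates bounds them all, for every $d\ge3$, in terms of the measure of a ball (Lemma 1).

We use no Carleman, restriction or uniform Sobolev estimate. We also need neither the localization lemma of [HT] nor the basic $L^2$ estimate of [SU].

## 2. Proof of Theorem B

### 2.1 Notation and the key inequality

Let $q_1,q_2$ be admissible with the same Cauchy data, and put $q=q_1-q_2$. We have Alessandrini's identity
$$q(u_1,u_2)=0\qquad\text{whenever }u_j\text{ is a }q_j\text{-solution}.\tag{2}$$
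Indeed, let $\tilde u$ be a $q_2$-solution with the same Cauchy data as $u_1$. Since $\tilde u-u_1\in H_0^1(\Omega)$,
$$\mathcal B_{q_1}(u_1,u_2)=\mathcal B_{q_2}(\tilde u,u_2)=\mathcal B_{q_2}(u_1,u_2).$$

Taking $v=1$ in (1) shows that $q_j\in H^{-1}(\mathbb R^d)$. Since $\hat q_j$ is continuous and $d\ge3$, the function $W=|\hat q_1|^2+|\hat q_2|^2$ satisfies
$$\int_{\mathbb R^d}\frac{W(k)}{|k|^2}\,dk<\infty.\tag{3}$$

Let $\theta\in\mathbb R^d$ and $\tau=|\theta|>0$. The operator $e^{-\theta\cdot x}(-\Delta)e^{\theta\cdot x}$ has symbol
$$p(\xi)=|\xi|^2-\tau^2-2i\theta\cdot\xi.$$
Replacing $\theta$ by $-\theta$ replaces $p$ by $\bar p$. The symbol vanishes on the $(d-2)$-sphere $\Sigma=\{\xi\perp\theta:|\xi|=\tau\}$, and
$$|p(\xi)|\ge\tfrac12(|\xi|^2+\tau^2)\qquad\text{for }|\xi|\ge2\tau.\tag{4}$$

We use three even measures, each depending on $\theta$:

- $\sigma$ is the uniform probability measure on $\Sigma$;
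- $d\mu=(2\pi)^{-d}|p(\xi)|^{-1}d\xi$;
- $\mu_\flat$ is the restriction of $\mu$ to $\{|\xi|\le2\tau\}$.

**Lemma 1.** *If $|\theta|=1$, then every ball $B$ of radius $r$ satisfies*
$$\sigma(B)\le Cr^{d-2},\qquad \mu(B)\le Cr^{d-2}\min(r,1),$$
*where $C$ depends only on $d$.*

*Proof.* The first bound holds because $\Sigma$ is a unit $(d-2)$-sphere. Write $s=\theta\cdot\xi$ and $\rho=|\xi-s\theta|$. Then
$$|p(\xi)|^2=\big(s^2+(\rho-1)^2\big)\big(s^2+(\rho+1)^2\big)\ge\operatorname{dist}(\xi,\Sigma)^2.$$

Suppose $r\le2$. For $t\le r$, the points of $B$ within distance $t$ of $\Sigma$ are covered by $C(r/t)^{d-2}$ balls of radius $2t$. They therefore have volume at most $Cr^{d-2}t^2$, and
$$\int_B\frac{d\xi}{\operatorname{dist}(\xi,\Sigma)}\le\frac{|B|}{r}+\int_0^rCr^{d-2}t^2\,\frac{dt}{t^2}\le Cr^{d-1}.$$
For $r>2$, this case and (4) give $\mu(B)\le C+C\int_B|\xi|^{-2}d\xi\le Cr^{d-2}$. ∎

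By scaling, $\mu$ is locally finite for every $\theta$. For any two of our three measures, put
$$I(\nu,\nu')=\iint W(\xi+\eta)\,d\nu(\eta)\,d\nu'(\xi).$$
Since the measures are even, the signs of $\xi$ and $\eta$ here do not matter.

**Proposition 2.** *There is $\tau_0$ such that, whenever $\tau=|\theta|\ge\tau_0$ and $0<\kappa<2\tau$,*
$$\operatorname*{mean}_{k\perp\theta,\ |k|=\kappa}|\hat q(k)|\ \le\ 10\,I(\sigma,\mu)+23\sqrt{I(\mu_\flat,\mu)\,I(\sigma,\sigma)}.\tag{5}$$

We first show that this proves the theorem.

### 2.2 Averaging

Fix $\kappa>0$ and a unit vector $\theta_0$, and let $L>\max(\tau_0,\kappa)$. Choose $\theta=\tau U\theta_0$ at random. Here $U$ is Haar distributed in $O(d)$, and $\tau\in[L,2L]$ is independent of $U$ with law $d\tau/(\tau\log2)$.

Mark the measures belonging to $\theta_0$ with a superscript $0$. Then $\sigma,\mu,\mu_\flat$ are the images of $\sigma^0,\ \tau^{d-2}\mu^0,\ \tau^{d-2}\mu^0_\flat$ under $z\mapsto\tau Uz$.

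For $z\ne0$, polar coordinates give
$$\mathbb E\,W(\tau Uz)=c_d\int_{L|z|\le|k|\le2L|z|}\frac{W(k)}{|k|^d}\,dk.$$
By Tonelli's theorem, for $\nu\in\{\sigma^0,\mu^0\}$ and every $\eta\in\mathbb R^d$,
$$\mathbb E\int W\big(\tau U(z+\eta)\big)\,d\nu(z)\le c_d\int\frac{W(k)}{|k|^d}\;\nu\Big\{z:|z+\eta|\le\frac{|k|}{L}\Big\}\,dk.\tag{6}$$
By Lemma 1 and (3), the right side is at most $CL^{2-d}$ when $\nu=\sigma^0$. When $\nu=\mu^0$, it is at most $CL^{2-d}\varepsilon_L$, where
$$\varepsilon_L=\int\frac{W(k)}{|k|^2}\min\Big(\frac{|k|}{L},1\Big)\,dk.$$
By (3) and dominated convergence, $\varepsilon_L\to0$ as $L\to\infty$.

Integrate (6) in $\eta$ against the finite measure $\sigma^0$ or $\mu^0_\flat$, and restore the factors $\tau^{d-2}$. With $C$ independent of $L$, we get
$$\mathbb E\,I(\sigma,\mu)\le C\varepsilon_L,\qquad \mathbb E\,I(\mu_\flat,\mu)\le CL^{d-2}\varepsilon_L,\qquad \mathbb E\,I(\sigma,\sigma)\le CL^{2-d}.$$

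Now take expectations in (5). By rotation invariance, the left side becomes the mean of $|\hat q|$ over the whole sphere $|k|=\kappa$. On the right, apply Cauchy–Schwarz. The powers of $L$ cancel, leaving
$$\operatorname*{mean}_{|k|=\kappa}|\hat q(k)|\le C\big(\varepsilon_L+\sqrt{\varepsilon_L}\big).$$
Let $L\to\infty$. Since $\kappa$ is arbitrary, $\hat q=0$. This proves Theorem B, given Proposition 2.

### 2.3 Proof of Proposition 2

Choose $\tau_0$ so that (1) holds for $q_1$ and $q_2$ with $\varepsilon=1/8$ and $\lambda=\tau_0$. It then holds for all larger $\lambda$. Fix $\theta$ with $\tau\ge\tau_0$. Unmarked norms are those of $L^2(\mu)$ and of operators on it.

**Step 1. The potential is small, up to an operator of controlled rank.**

For $f\in L^2(\mu)$, let $Ef$ be the inverse Fourier transform of $f/|p|\in L^1+L^2$. If $f$ has compact support, then $Ef=\int f(\xi)e_\xi\,d\mu(\xi)$, and this integral converges absolutely in $H^1(\Omega)$. By (4) and Plancherel's theorem,
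$$\|Ef\|_\tau^2\le2\|f\|^2\qquad\text{if }f=0\text{ on }\{|\xi|\le2\tau\}.\tag{7}$$
Thus $E:L^2(\mu)\to H^1(\Omega)$ is bounded. We never need the size of its norm.

For $u\in H^1(\Omega)$, put $S_ju(\xi)=q_j(u,e_{-\xi})$. This is the Fourier transform of the compactly supported distribution $q_ju:\phi\mapsto q_j(u,\phi)$. For compactly supported $f$,
$$q_j(u,Ef)=\int(S_ju)(-\xi)\,f(\xi)\,d\mu(\xi).\tag{8}$$
By duality, $S_j:H^1(\Omega)\to L^2(\mu)$ is bounded, and (8) extends to all $f\in L^2(\mu)$.

Put $T_j=S_jE$. Since $S_je_\eta(\xi)=\hat q_j(\xi-\eta)$, we have, for compactly supported $f$,
$$T_jf(\xi)=\int\hat q_j(\xi-\eta)f(\eta)\,d\mu(\eta).$$
The block of $T_j$ where both $|\xi|$ and $|\eta|$ exceed $2\tau$ has norm at most $1/4$, by (1), (7) and (8). Let $K_j$ be the rest of $T_j$. Its kernel is supported where $|\xi|\le2\tau$ or $|\eta|\le2\tau$, so the Hilbert–Schmidt norms satisfy
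$$\|K_1\|_{\rm HS}^2+\|K_2\|_{\rm HS}^2\le2I(\mu_\flat,\mu).$$
The right side is finite because $\|S_je_\eta\|$ is locally bounded in $\eta$.

At most $16\|K_j\|_{\rm HS}^2$ singular values of $K_j$ exceed $1/4$. Let $F_j$ be the corresponding part of its singular value decomposition. Then
$$T_j=A_j+F_j,\qquad\|A_j\|\le\tfrac12,\qquad\operatorname{rank}F_1+\operatorname{rank}F_2\le32\,I(\mu_\flat,\mu).\tag{9}$$

**Step 2. The Sylvester–Uhlmann argument works on a subspace of controlled codimension.**

Let $\mathcal H$ be the closed span of $\{e_a:a\in\Sigma\}$ in $H^1(\Omega)$. For $h\in\mathcal H$, both functions $e^{\pm\theta\cdot x}h$ are harmonic. Put
$$N(h)^2=\|S_1h\|^2+\|S_2h\|^2.$$
Multiplication by $J=p/|p|$ is unitary on $L^2(\mu)$. By (9) and the Neumann series, we may define
$$R_1=-(J+A_1)^{-1}S_1,\qquad R_2=-(\bar J+A_2)^{-1}S_2,$$
and $\|R_jh\|\le2N(h)$. Let
$$\mathcal H_0=\{h\in\mathcal H:\ F_iR_jh=0\ \text{ for }i,j=1,2\}.$$
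By (9), $\mathcal H_0$ is the common kernel of $m\le64\,I(\mu_\flat,\mu)$ bounded linear functionals $\ell_1,\dots,\ell_m$ on $\mathcal H$. We claim that
$$|q(h,h')|\le10\,N(h)N(h')\qquad\text{for }h,h'\in\mathcal H_0.\tag{10}$$

Put $f=R_1h$ and $f'=R_2h'$. The distribution $p(D)Ef+q_1(h+Ef)$ has Fourier transform
$$Jf+S_1h+T_1f=F_1f=0.$$
Since also $p(D)h=0$ in $\Omega$, the function $e^{\theta\cdot x}(h+Ef)$ is a $q_1$-solution. In the same way, $e^{-\theta\cdot x}(h'+Ef')$ is a $q_2$-solution. The exponentials cancel in (2), so
$$-q(h,h')=q(h,Ef')+q(h',Ef)+q(Ef,Ef').$$
By (8), each of the first two terms on the right has modulus at most $2\sqrt2\,N(h)N(h')$. Since $F_1f=F_2f=0$, the third has modulus at most
$$\|(T_1-T_2)f\|\,\|f'\|=\|(A_1-A_2)f\|\,\|f'\|\le4N(h)N(h').$$
As $4\sqrt2+4<10$, this proves (10).

**Step 3. Move the plane waves into that subspace.**

The continuous functions $a\mapsto\ell_i(e_a)$ on $\Sigma$ span a space of dimension $n\le m$. Choose a basis $\phi_1,\dots,\phi_n$ of this space that is orthonormal in $L^2(\sigma)$. For a continuous function $y$ on $\Sigma$ with values in any Hilbert space, put
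$$(\Pi y)(a)=\sum_{i=1}^n\phi_i(a)\int_\Sigma\overline{\phi_i}\;y\,d\sigma.$$
This is an orthogonal projection for the $L^2(\sigma)$ inner product. It commutes with bounded linear maps applied to the values of $y$.

Apply $1-\Pi$ to the $\mathcal H$-valued function $a\mapsto e_a$, and call the result $a\mapsto h_a$. Since $\Pi$ fixes each function $a\mapsto\ell_i(e_a)$, we have $\ell_i(h_a)=0$. Thus $h_a\in\mathcal H_0$ for every $a\in\Sigma$. Since $1-\Pi$ commutes with $S_1$ and $S_2$,
$$\int N(h_a)^2\,d\sigma(a)\le\int N(e_a)^2\,d\sigma(a)=I(\sigma,\mu).\tag{11}$$

Let $M(a,b)=q(e_a,e_b)=\hat q(-a-b)$, so that
$$\|M\|_{L^2(\sigma\otimes\sigma)}^2\le2I(\sigma,\sigma).$$
Write $\Pi'$ and $\Pi''$ for $\Pi$ acting in the first and second variable. By bilinearity, $q(h_a,h_b)=[(1-\Pi'')(1-\Pi')M](a,b)$. Hence, at every point of $\Sigma\times\Sigma$,
$$M(a,b)=q(h_a,h_b)+[\Pi'M](a,b)+[\Pi''(1-\Pi')M](a,b).\tag{12}$$

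Because $d\ge3$, there are $a_0,b_0\in\Sigma$ with $|a_0+b_0|=\kappa$. Let $\pi$ be the law of $(a,b)=(Oa_0,Ob_0)$, where $O$ is a Haar-distributed orthogonal map of $\theta^\perp$. Both marginals of $\pi$ equal $\sigma$, and $\int|M|\,d\pi$ is the left side of (5).

We integrate the three terms of (12) against $\pi$. By (10), Cauchy–Schwarz and (11),
$$\int|q(h_a,h_b)|\,d\pi\le10\,I(\sigma,\mu).$$
For any continuous kernel $Y$, Bessel's inequality gives
$$|[\Pi'Y](a,b)|\le\Big(\sum_i|\phi_i(a)|^2\Big)^{1/2}\,\|Y(\cdot,b)\|_{L^2(\sigma)}.$$
The right side is a function of $a$ times a function of $b$. Cauchy–Schwarz therefore gives
$$\int|\Pi'Y|\,d\pi\le\sqrt m\,\|Y\|_{L^2(\sigma\otimes\sigma)}.$$
The same bound holds for $\Pi''$. Apply these bounds to $M$ and to $(1-\Pi')M$, whose norm is at most that of $M$. We obtain
$$\int|M|\,d\pi\le10\,I(\sigma,\mu)+2\sqrt{64\,I(\mu_\flat,\mu)}\,\sqrt{2I(\sigma,\sigma)}.$$
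Since $16\sqrt2<23$, this proves (5), and with it Theorem B. ∎

## 3. Proof of Theorem A

**Lemma 3.** *If $G\in L^d(\Omega;\mathbb C^d)$, $V\in L^{d/2}(\Omega)$ and $\beta\in L^{d-1}(\partial\Omega)$, then*
$$\langle q,\phi\rangle=\int_\Omega(V\phi-G\cdot\nabla\phi)+\int_{\partial\Omega}\beta\phi\tag{13}$$
*defines an admissible potential, equal to $\operatorname{div}G+V$ in $\Omega$.*

*Proof.* Let $\lambda\ge1$. Hölder's inequality, the Sobolev embedding $H^1(\Omega)\subset L^{2d/(d-2)}(\Omega)$ and the trace embedding into $L^{2(d-1)/(d-2)}(\partial\Omega)$ give
$$|\langle q,uv\rangle|\le C_\Omega\big(\|G\|_{L^d}+\|V\|_{L^{d/2}}+\|\beta\|_{L^{d-1}}\big)\|u\|_\lambda\|v\|_\lambda.$$
If $G,V,\beta$ are bounded, the trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ gives instead
$$|\langle q,uv\rangle|\le C\|uv\|_{W^{1,1}(\Omega)}\le C\lambda^{-1}\|u\|_\lambda\|v\|_\lambda.$$
In general, split each of $G,V,\beta$ into a bounded part and a part of small norm. Then take $\lambda$ large. ∎

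Let $\mathbf n$ be the outer unit normal. By Green's formula, the normal derivative $\partial_{\mathbf n}u$ used in [NS] is the functional $\mathcal B_q(u,\cdot)$ for the choice $\beta=G\cdot\mathbf n$ in (13). The other common convention, $\partial_{\mathbf n}u-(G\cdot\mathbf n)u$, corresponds to $\beta=0$ and is covered as well.

It remains to check that $G\in L^d(\Omega)$ and $G\cdot\mathbf n\in L^{d-1}(\partial\Omega)$ in each class.

1. Both $G$ and its boundary values are bounded.
2. Here $G=0$.
3. By Sobolev embedding we may lower $t$ and assume $1/2<t<1$. Put $r=3/(t+1)$. Since $1/r-t/3=1/3$, we have $W^{t,r}(\Omega)\subset L^3(\Omega)$. Since $s=t-1/r=(2t-1)/3>0$, the trace of $G$ lies in $W^{s,r}(\partial\Omega)$. This space embeds in $L^2(\partial\Omega)$, because $1/r-s/2=1/2$.

In all three cases $V\in L^{d/2}(\Omega)$. Theorem A now follows from Lemma 3 and Theorem B. ∎

**Dirichlet eigenvalues.** Remark 1 of [NS] allows $0$ to be a Dirichlet eigenvalue. It assumes only that a $q_1$-solution and a $q_2$-solution with the same trace have the same normal derivative. This hypothesis also gives equal Cauchy data.

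To see this, compare with the zero solution: every $q_j$-solution $z\in H^1_0(\Omega)$ then satisfies $\mathcal B_{q_j}(z,\cdot)=0$ on $H^1(\Omega)$. By (1) and Rellich's theorem, the Fredholm alternative applies to the symmetric form $\mathcal B_{q_j}$ on $H^1_0(\Omega)$. It says that the Dirichlet problem with data $v\in H^1(\Omega)$ is solvable if $\mathcal B_{q_j}(z,v)=0$ for all such $z$. Both Dirichlet problems are therefore solvable for all data, and the Cauchy data agree.

## 4. The conductivity corollaries

Corollaries 1–3 of [NS] concern conductivities in a subclass of $W^{1,\infty}$, in $W^{2,d/2}$, and, for $d=3$, in $W^{s,3/s}$ with $s>3/2$. All these spaces lie in $W^{1,d}$. So the three corollaries are contained in the following theorem of [H, CJLT1], which we now derive from Theorem B.

**Corollary 4.** *Let $\gamma_1,\gamma_2\in W^{1,d}(\Omega)$ be real and bounded above and below by positive constants. If the equations $\operatorname{div}(\gamma_j\nabla u)=0$ have the same Dirichlet-to-Neumann map $\Lambda$, then $\gamma_1=\gamma_2$.*

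*Proof.* Let $\gamma$ be either conductivity. We first show that $\Lambda$ determines $\gamma|_{\partial\Omega}$. This is a result of Brown [B]; we give a short argument following [CJLT2, Proposition 2.7].

Let $w\in H^1(\Omega)$ be real and harmonic, with $\int_\Omega|\nabla w|^2=1$. If $u$ solves the conductivity equation with the same trace, then $\int_\Omega\nabla u\cdot\nabla w=1$. Cauchy–Schwarz and Dirichlet's principle give
$$\Big(\int_\Omega\gamma^{-1}|\nabla w|^2\Big)^{-1}\le\langle\Lambda w,w\rangle\le\int_\Omega\gamma|\nabla w|^2.\tag{14}$$
Take $w$ to be a normalized multiple of $|x-y|^{2-d}$, and let $y\to z\in\partial\Omega$ along the axis of an exterior cone. With $\delta=|y-z|$,
$$|\nabla w(x)|^2\le C\delta^{-d}\big(1+|x-z|/\delta\big)^{2-2d}\qquad(x\in\Omega).$$
Since $2d-2>d$, this is an approximate identity at $z$. Both outer terms of (14) therefore tend to the trace $\gamma(z)$ whenever
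$$\lim_{r\to0}r^{-d}\int_{\Omega\cap B(z,r)}|\gamma-\gamma(z)|=0.$$
This holds for almost every $z\in\partial\Omega$, as it does for any $W^{1,1}$ function [EG, §5.3]. Hence $\gamma_1=\gamma_2$ on $\partial\Omega$.

Define $q_j$ by (13) with $G=\frac12\nabla\log\gamma_j$, $V=|G|^2$ and $\beta=0$. By Sobolev's inequality, multiplication by $\gamma_j^{\pm1/2}$ preserves $H^1(\Omega)$ and $H^1_0(\Omega)$. The product rule gives
$$\mathcal B_{q_j}(u,v)=\int_\Omega\gamma_j\,\nabla(\gamma_j^{-1/2}u)\cdot\nabla(\gamma_j^{-1/2}v).$$
Thus $\Lambda_{q_j}=\gamma_j^{-1/2}\Lambda\gamma_j^{-1/2}$ does not depend on $j$. Theorem B gives $q_1=q_2$ on $\mathbb R^d$, so $\mathcal B_{q_1}=\mathcal B_{q_2}$. Taking $u=v=\gamma_1^{1/2}$ yields
$$0=\int_\Omega\gamma_2\,\big|\nabla(\gamma_1/\gamma_2)^{1/2}\big|^2.$$
So $\gamma_1/\gamma_2$ is constant, and it equals $1$ on the boundary. ∎
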